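\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\haus}{\mathcal{H}}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\reg}{\mathrm{reg}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}

\title[The Liouville theorem for cylindrical cones]{A maximum principle proof of the Liouville theorem for cylindrical cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bC_0^n \subset \R^{n+1}$ be a smooth, strictly minimizing and strictly stable hypercone, and let $\bC = \bC_0 \times \R^l$. Edelen and Sz\'ekelyhidi showed that a complete minimal hypersurface on one side of $\bC$, whose density at infinity is less than twice that of $\bC$, is the product of a Hardt-Simon leaf with $\R^l$. We give a short proof, based on a single barrier function and the classical Harnack inequality away from the singular set of $\bC$.
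\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to prove a Liouville theorem for an elliptic equation is to subtract the infimum of the solution, and then combine the Harnack inequality with the maximum principle. The purpose of this paper is to show that this method also classifies the minimal hypersurfaces on one side of a cylindrical cone, a result due to Edelen-Sz\'ekelyhidi~\cite{ES}.

Fix a minimal hypercone $\bC_0^n \subset \R^{n+1}$ which is smooth away from the origin, strictly minimizing and strictly stable, and put $\bC = \bC_0 \times \R^l$ with $l \geq 0$. The Hardt-Simon foliation $\{H(\lambda)\}_\lambda$ consists of $\bC_0$ and the dilates of two smooth minimal hypersurfaces, one on each side of $\bC_0$. Section~\ref{sec:prelim} recalls what we need about it. We prove the following.

\begin{theorem}[\cite{ES}]\label{thm:main}
Let $M \subset \R^{n+l+1}$ be a smooth, complete, embedded minimal hypersurface which lies to one side of $\bC$ and has $\theta_M(\infty) < 2\theta_\bC(0)$. Then $M = H(\lambda) \times \R^l$ for some $\lambda$.
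\end{theorem}

For $l = 0$ this goes back to Hardt-Simon~\cite{HS85}. Simon~\cite{SimonLiouville} treated $l > 0$ when the $\R^l$ component of the normal of $M$ is small, as a step in his construction of stable minimal hypersurfaces with prescribed singular sets~\cite{SimonSing}, and the smallness assumption was removed in \cite{ES}. The theorem has a version for varifolds (Remark~\ref{rem:varifold}), and a recent example of Halavati-Spolaor~\cite{HaSp} shows that one-sidedness cannot be omitted there.

The proof in \cite{ES} compares upper and lower growth rates for an excess. These come from a 3-annulus lemma and blow-up arguments, which rest on the expansion of Jacobi fields on $\bC$ and on a non-concentration estimate proved with two families of barriers. We need none of these results, but we do borrow two ideas from \cite{Sz20, Sz21, ES}. One is to measure the position of $M$ by the leaves it meets. The other is to make barriers by letting the leaf depend on $y \in \R^l$ and perturbing it by a strict subsolution of the Jacobi equation; our Lemma~\ref{lem:g} is an elementary substitute for \cite[Proposition 2.8]{Sz21}. Homogeneous extension from one leaf is also used by Niu~\cite{Niu} to construct subcalibrations, and the Harnack scheme is classical, see e.g.\ \cite{GS}. What is new here is that the barriers can be taken to be level sets of $t \pm \eps b$, where $t$ is the dilation parameter of the leaves and $b$ has linear growth. One computation then covers all leaves, however close to the cone, and gives a maximum principle strong enough to replace the linear theory.

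In outline, the argument runs as follows. Let $t_0 = \inf_M t$. The functions $t + \eps b$ have no local minimum on $M$ near the axis $\{0\} \times \R^l$ (Theorem~\ref{thm:barrier}). This forces $t$ to come close to $t_0$, at every large scale, at some point far from the axis. There $M$ is a graph over $\bC$, so the Harnack inequality (Lemma~\ref{lem:harnack}) shows that $t \to t_0$ at infinity away from the axis. Finally, the functions $t - \eps b$ have no positive local maximum near the axis, and since $t$ grows sublinearly this gives $t \leq t_0$ everywhere.

\section{Preliminaries}\label{sec:prelim}

Points of $\R^{n+1} \times \R^l$ are written $X = (x, y)$, and $r = |x|$. We identify $x$ with $(x, 0)$, and regard functions of $x$ as functions of $X$. The letter $c$ denotes a positive constant depending only on $\bC$, which may change from line to line. The link $\Sigma$ of $\bC_0$ is connected, and $\R^{n+1} \setminus \bC_0$ has two components. Let $U$ be the one with $M \subset \overline U \times \R^l$.

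If $\bC_0$ is a hyperplane, then any tangent cone of $M$ at infinity lies in a half-space and so is a multiple of $\bC$. Thus $\theta_M(\infty) = 1$, and by the monotonicity formula $M$ is a hyperplane, necessarily parallel to $\bC$. From now on $\bC_0$ is not a hyperplane.

\subsection{The foliation}

Let $\lambda_1 < 0$ be the first eigenvalue of $-\Delta_\Sigma - |A_\Sigma|^2$, with eigenfunction $\psi_1 > 0$, extended to $\bC_0 \setminus \{0\}$ with homogeneity zero. By strict stability,
\[
\gamma := -\tfrac{n-2}{2} + \sqrt{\big(\tfrac{n-2}{2}\big)^2 + \lambda_1} \quad \text{satisfies} \quad -\tfrac{n-2}{2} < \gamma < 0.
\]
In particular $n \geq 3$.

By \cite[Theorem 2.1]{HS85} there is a smooth, connected, properly embedded minimal hypersurface $H$ of $\R^{n+1}$, contained in $U$, which meets each ray from the origin in $U$ exactly once and transversally. Its dilates are the leaves $H(\lambda)$ lying in $U$. Outside a compact set $H$ is a graph $\{ \xi + \Psi(\xi)\nu_0(\xi) : \xi \in \bC_0,\ |\xi| > R_0\}$, where $\nu_0$ is the unit normal of $\bC_0$ pointing into $U$. Since $\bC_0$ is strictly minimizing, \cite[(1.9) and Theorem 3.2]{HS85} and interior elliptic estimates give, after a dilation of $H$,
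\begin{equation}\label{eqn:Psi}
\big|\nabla_{\bC_0}^i \big(\Psi - |\xi|^\gamma \psi_1\big)\big| \leq c|\xi|^{\gamma - \alpha - i}, \qquad i = 0, 1, 2,
\end{equation}
for some $\alpha > 0$. Consequently
\begin{equation}\label{eqn:phi}
\varphi := \Psi - \xi \cdot \nabla_{\bC_0} \Psi = (1-\gamma)|\xi|^\gamma \psi_1 + O(|\xi|^{\gamma-\alpha}),
\end{equation}
where the gradient of the error is $O(|\xi|^{\gamma-\alpha-1})$.

Define $t : U \to (0, \infty)$ by $x \in t(x) H$. This function is smooth and $1$-homogeneous, and since $H$ is closed it extends continuously by $0$ to $\bC_0$. Its level sets in $U \times \R^l$ are the minimal hypersurfaces $\tau H \times \R^l$, with unit normal $N = Dt/|Dt|$. We write $D$ for the Euclidean derivative, and $\nabla$, $\Delta$, $A$ for the gradient, Laplacian and second fundamental form of these level sets, with $A(e, e) = e \cdot D_e N$. Euler's identity reads $x \cdot N = t/|Dt|$. Set
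\[
Z = \nabla \log (x \cdot N) = -\nabla \log |Dt|, \qquad \cL = \Delta + 2 Z \cdot \nabla .
\]
Thus $\cL$ is the Jacobi operator conjugated by the positive Jacobi field $x \cdot N$.

\begin{lemma}\label{lem:leaf}
On $U$ we have $|Dt| \geq 1/c$ and $|A| + |Z| \leq c/r$. Moreover there is an $R_1$ so that
\begin{equation}\label{eqn:xZ}
-\tfrac{n-2}{2} \leq x \cdot Z \leq 0 \quad \text{ wherever } r \geq R_1 t.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity it is enough to work on $H$, and by compactness only large $r$ matters. The bound on $A$ follows from \eqref{eqn:Psi}. At $x = \xi + \Psi\nu_0$ the normal of $H$ is proportional to $\nu_0 - w$, where $w = (I + \Psi D\nu_0)^{-1} \nabla_{\bC_0}\Psi$. Since $D_\xi \nu_0 = 0$, we get
\[
|Dt|^{-1} = x \cdot N = \varphi \, (1 + |w|^2)^{-1/2}.
\]
By \eqref{eqn:Psi} and \eqref{eqn:phi} this is bounded, and its logarithm is $\gamma \log|\xi| + \log \psi_1$ plus a function with gradient $o(1/|\xi|)$. Hence $|Z| \leq c/r$. The derivative of $\xi \mapsto x$ in the direction $\xi$ is $x - \varphi\nu_0$, so $(x - \varphi \nu_0) \cdot Z \to \gamma$ as $r \to \infty$. Therefore $x \cdot Z \to \gamma$, which gives \eqref{eqn:xZ}.
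\end{proof}

\subsection{Minimal surfaces and varifolds}

We refer to \cite{SimonGMT} for the monotonicity formula and for the compactness, constancy and Allard regularity theorems. We write $[M]$ for the multiplicity one varifold of $M$, and $\theta_M(\infty) = \lim_{R \to \infty} \haus^{n+l}(M \cap B_R)/(\omega_{n+l}R^{n+l})$. Note that $M$ is properly embedded, because it is complete, has locally finite volume, and each of its intrinsic unit balls has volume at least $\omega_{n+l}$.

We use two standard maximum principles for stationary integral $(n+l)$-varifolds in $\R^{n+l+1}$.
\begin{enumerate}
\item (\cite{SolomonWhite}, \cite[Theorem 4]{White}) Suppose that, in some open set, $V$ is supported in a closed domain whose boundary is a smooth connected minimal hypersurface $\Gamma$. Then in that set $V = m[\Gamma] + V'$, where $m \geq 0$ is an integer and $V'$ is a stationary integral varifold with $\spt V' \cap \Gamma = \emptyset$.
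\item (\cite{Ilmanen}) If $\haus^{n+l-2}(\spt V_1 \cap \spt V_2) = 0$, then $\spt V_1 \cap \spt V_2 = \emptyset$.
\end{enumerate}
The next lemma is their usual consequence, compare \cite[Section 2]{SimonLiouville}.

\begin{lemma}\label{lem:blowdown}
We have $M \subset U \times \R^l$. As $R \to \infty$, $R^{-1}M \to \bC$ as varifolds, and smoothly with multiplicity one on compact subsets of $\{r > 0\}$. Moreover $t(X) = o(|X|)$ as $X \to \infty$ in $M$.
\end{lemma}

\begin{proof}
Let $V$ be a stationary integral varifold supported in $\overline U \times \R^l$. Applying (1) in $\{r > 0\}$, we write $V = m[\bC] + V'$, where $\spt V'$ can meet $\bC$ only along $\{0\} \times \R^l$. The varifold $V'$ is stationary in $\R^{n+l+1}$ because $V$ and $[\bC]$ are. As $n \geq 3$, (2) shows that $\spt V' \cap \bC = \emptyset$.

For $V = [M]$ we must have $m = 0$, since $M$ is smooth and $\bC$ is not. If $V$ is a tangent cone of $M$ at infinity, then $V'$ is a cone whose support omits the origin, so $V' = 0$, and the density bound gives $m = 1$. Thus $R^{-1}M \to [\bC]$, and Allard's theorem gives the smooth convergence. By monotonicity the supports converge locally in the Hausdorff distance. The last claim follows because $t$ is continuous on $\overline U$, $1$-homogeneous, and zero on $\bC_0$.
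\end{proof}

\section{Barriers}

We begin with a strict subsolution of $\cL$ of linear growth. Away from a compact part of each leaf, $r$ itself will do.

\begin{lemma}\label{lem:g}
There are a smooth function $g$ on $U$ and a constant $\kappa(\bC) > 0$ so that
\[
|g| \leq r, \qquad |Dg| + r|D^2 g| \leq c, \qquad \cL g \geq 2\kappa/r.
\]
\end{lemma}

\begin{proof}
Since $H$ is minimal, on $H$ we have
\[
r \cL r = n - |\nabla r|^2 + 2 x \cdot Z.
\]
By \eqref{eqn:xZ} this is at least $1$ where $r \geq R_1$. It equals $n$ wherever $\nabla r = 0$, because $x \cdot Z = r \nabla r \cdot Z$. So by compactness there is a $k > 0$ with $\cL r + k|\nabla r|^2 > 0$ on $H \cap \{r \leq R_1\}$.

Take a smooth, compactly supported $\chi \geq 0$ on $[0, \infty)$ which equals $k$ on $[0, R_1]$. Define $G$ by $G'(r) = \exp(-\int_r^\infty \chi)$ and $G(r) = r$ for large $r$. Then
\[
\cL (G(r)) = G'(r) \big( \cL r + \chi(r) |\nabla r|^2 \big) \geq \frac{1}{cr} \quad \text{ on } H.
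\]
The $1$-homogeneous extension $g = t\,G(r/t)$ therefore has $\cL g \geq 1/(cr)$ on $U$. On the unit sphere it agrees with $r$ outside a compact subset of $U$, so $|D^i g| \leq c r^{1-i}$ for $i = 0, 1, 2$. Multiplying $g$ by a small constant, we get $|g| \leq r$.
\end{proof}

For $R > 0$, and a constant $\delta \in (0, 1/10]$ to be fixed presently, define
\[
\rho_R = \sqrt{R^2 + |y|^2}, \qquad b_R = \rho_R - g(x), \qquad \Omega_R = \{ (x, y) \in U \times \R^l : r < \delta \rho_R \}.
\]
We have $\cL \rho_R = \Delta_y \rho_R \leq l/\rho_R$. So if $\delta l \leq \kappa$, then in $\Omega_R$
\begin{equation}\label{eqn:b}
b_R \geq \tfrac{9}{10}\rho_R, \qquad |Db_R| + r|D^2 b_R| \leq c, \qquad \cL b_R \leq -\kappa/r,
\end{equation}
with $c$ independent of $\delta$ and $R$. The following is the main step of the proof.

\begin{theorem}[Maximum principle near the axis]\label{thm:barrier}
If $\delta(\bC)$ is small enough, then for all $R > 0$ and $0 < \eps < \delta$:
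\begin{enumerate}
\item $t + \eps b_R$ has no local minimum on $M \cap \Omega_R$;
\item $t - \eps b_R$ has no positive local maximum on $M \cap \Omega_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $b = b_R$, $s = |Dt|$, and $f = t + \sigma b$ with $\sigma = \pm\eps$. All implied constants below depend only on $\bC$. Since $s \geq 1/c$ and $|Db| \leq c$, we have $|Df| = s(1 + O(\eps)) > 0$ in $\Omega_R$. Decompose $\nu = Df/|Df|$ as $\nu = aN + e$ with $e \perp N$. Then $e = \sigma \nabla b/|Df|$, and so
\begin{equation}\label{eqn:tilt}
a = 1 + O(\eps), \qquad e = O(\eps), \qquad se = \sigma \nabla b + O(\eps^2) = O(\eps).
\end{equation}
At a critical point of $f|_M$ the vector $\nu$ is normal to $M$, and by minimality $\Delta_M f = \tr_{\nu^\perp} D^2 f$. We compute this trace.

Differentiating $Dt = sN$ gives, for any $v \perp N$,
\[
D^2 t(v, v) = sA(v, v), \qquad D^2 t(v, N) = -s\, Z \cdot v .
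\]
Homogeneity gives $D^2 t(x, N) = 0$, and the normal part of $x$ is $(t/s)N$. Hence
\[
D^2 t(N, N) = s^2\, \frac{x \cdot Z}{t}.
\]
The level sets of $t$ are minimal, so $\tr D^2 t = D^2 t(N, N)$. Using $1 - a^2 = |e|^2$, and then \eqref{eqn:tilt} and Lemma~\ref{lem:leaf}, we find
\begin{align*}
\tr_{\nu^\perp} D^2 t &= D^2 t(N, N) - D^2 t(\nu, \nu) \\
&= \frac{x \cdot Z}{t}|se|^2 + 2a\, Z \cdot se - A(se, e) \\
&= \frac{x \cdot Z}{t}|se|^2 + 2\sigma Z \cdot \nabla b + O(\eps^2/r).
\end{align*}
Also $\tr_{N^\perp} D^2 b = \Delta b$, again by minimality of the level sets, and so \eqref{eqn:b} and \eqref{eqn:tilt} give $\tr_{\nu^\perp} D^2 b = \Delta b + O(\eps/r)$. Altogether
\begin{equation}\label{eqn:trace}
\tr_{\nu^\perp} D^2 f = \sigma \cL b + \frac{x \cdot Z}{t}|se|^2 + O(\eps^2/r).
\end{equation}

Let $\sigma = \eps$. By \eqref{eqn:xZ}, $x \cdot Z \leq 0$ unless $t > r/R_1$, and so in all cases $(x \cdot Z)/t \leq c/r$. Therefore, for $\delta$ small,
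\[
\tr_{\nu^\perp} D^2 f \leq (-\kappa + c\eps)\,\eps/r < 0,
\]
which is impossible at a local minimum of $f|_M$.

Let $\sigma = -\eps$. Where $f > 0$ we have $t > \eps b \geq \eps r/(2\delta)$, so the middle term in \eqref{eqn:trace} is at least $-c\delta\eps/r$. Therefore, for $\delta$ small,
\[
\tr_{\nu^\perp} D^2 f \geq (\kappa - c\delta - c\eps)\,\eps/r > 0,
\]
which is impossible at a local maximum of $f|_M$.
\end{proof}

\section{Harnack inequality}

Fix $\delta$ as in Theorem~\ref{thm:barrier}, and set
\[
t_0 = \inf_M t \geq 0, \qquad S_R = M \cap \{ r = \delta R,\ |y| \leq R \}.
\]
The sets $S_R$ lie in the region where $M$ is graphical, so only the classical Harnack inequality is needed on them.

\begin{lemma}\label{lem:harnack}
For all sufficiently large $R$ we have $\sup_{S_R} (t - t_0) \leq c \inf_{S_R} (t - t_0)$.
\end{lemma}

\begin{proof}
Let $\tau_0 = t_0/R$, and consider the connected domain $W$ and compact set $W' \subset W$ given by
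\[
W = \bC \cap \{ \delta/4 < |\xi| < 2\delta,\ |y| < 2 \}, \qquad W' = \bC \cap \{ \delta/2 \leq |\xi| \leq \delta,\ |y| \leq 1 \}.
\]
By Lemma~\ref{lem:blowdown}, for large $R$ the surface $R^{-1}M$ contains the graph of a function $u > 0$ on $W$, which tends smoothly to $0$ as $R \to \infty$, and $R^{-1}S_R$ lies in the part of this graph over $W'$.

For small $\mu > 0$, $\mu H \times \R^l$ contains the graph over $W$ of $\Psi_\mu(\xi) = \mu\Psi(\xi/\mu)$. These functions tend smoothly to $\Psi_0 := 0$ as $\mu \to 0$, and by \eqref{eqn:phi}
\begin{equation}\label{eqn:dmu}
\mu^{-\gamma}/c \leq \del_\mu \Psi_\mu(\xi) = \varphi(\xi/\mu) \leq c\mu^{-\gamma}.
\end{equation}
So for large $R$ we can write $u(\xi, y) = \Psi_{\tau}(\xi)$ for a unique small $\tau = \tau(\xi, y)$. This $\tau$ is the value of $t$ at the corresponding point of $R^{-1}M$, and in particular $\tau \geq \tau_0$. Integrating \eqref{eqn:dmu}, we see that $v = u - \Psi_{\tau_0}$ satisfies
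\[
F(\tau - \tau_0)/c \leq v \leq c F(\tau - \tau_0), \qquad \text{where } F(z) = \int_{\tau_0}^{\tau_0 + z} \mu^{-\gamma}\, d\mu .
\]

Now $v \geq 0$ is the difference of two smoothly small solutions of the minimal surface equation over $W$. It therefore solves a linear, uniformly elliptic equation in divergence form, with coefficients bounded independently of $R$. The Harnack inequality \cite[Corollary 8.21]{GT} gives $\sup_{W'} v \leq c \inf_{W'} v$. Since $\gamma < 0$, the function $F$ is convex and strictly increasing, with $F(0) = 0$. So for any $p, q \in W'$ we have, with $c \geq 1$,
\[
F(\tau(p) - \tau_0) \leq c F(\tau(q) - \tau_0) \leq F\big(c(\tau(q) - \tau_0)\big).
\]
Thus $\tau(p) - \tau_0 \leq c(\tau(q) - \tau_0)$, and we multiply by $R$.
\end{proof}

\section{Decay at infinity and proof of main theorem}

\begin{prop}\label{prop:decay}
We have $\sup_{S_R} t \to t_0$ as $R \to \infty$.
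\end{prop}

\begin{proof}
Given $\eta > 0$, pick $p \in M$ with $t(p) < t_0 + \eta/10$. Consider
\[
f = t + (\eta/R)\, b_R \quad \text{ on the compact set } \quad K = M \cap \{ r \leq \delta R,\ |y| \leq R \}.
\]
As $R \to \infty$ we have $b_R(p)/R \to 1$. So for all large $R$ we have $\eta/R < \delta$, $p \in K$, and $f(p) < t_0 + 1.2\,\eta$. On $K \cap \{|y| = R\}$ we have $b_R \geq (\sqrt 2 - \delta)R > 1.3\,R$, and hence $f > t_0 + 1.3\,\eta$. Thus the minimum of $f$ on $K$ is attained at a point $q$ with $|y| < R$. By Theorem~\ref{thm:barrier}(1), $q$ cannot have $r < \delta R$, so $q \in S_R$. Since $b_R(q) > 0$,
\[
\inf_{S_R} t \leq f(q) \leq f(p) < t_0 + 2\eta .
\]
Lemma~\ref{lem:harnack} now gives $\sup_{S_R} t \leq t_0 + c\eta$ for all large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t_1 > t_0$. By Proposition~\ref{prop:decay}, if $R$ is large then $t \leq t_1$ on $S_{R'}$ for every $R' \geq R$. For $0 < \eps < \delta$ consider
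\[
f = t - \eps b_R \quad \text{ on the closed set } \quad M \cap \{ r \leq \delta\rho_R \}.
\]
A point of $M$ with $r = \delta\rho_R$ lies in $S_{R'}$ for $R' = \rho_R \geq R$, so $f \leq t_1$ at such points. On the whole set $b_R \geq |X|/2$, while $t = o(|X|)$ by Lemma~\ref{lem:blowdown}, so $f \to -\infty$ at infinity. If $f$ exceeded $t_1$ anywhere, it would therefore attain a positive maximum in $M \cap \Omega_R$, contrary to Theorem~\ref{thm:barrier}(2). Hence
\[
t \leq t_1 + \eps b_R \quad \text{ on } M \cap \Omega_R .
\]
Letting $\eps \to 0$, then $R \to \infty$, and then $t_1 \to t_0$, we conclude that $t \equiv t_0$ on $M$. As $t > 0$ on $M$, this means that $t_0 > 0$ and $M \subset t_0 H \times \R^l$. Being open and closed in this connected hypersurface, $M$ is equal to it.
\end{proof}

\begin{remark}\label{rem:varifold}
As in \cite{ES}, $M$ may be replaced by a non-zero stationary integral varifold $V$ with the same two hypotheses. The proof of Lemma~\ref{lem:blowdown} gives $\theta_V(\infty) = \theta_\bC(0)$, so either $V = [\bC]$ or $\spt V \subset U \times \R^l$. In the second case we argue with $\spt V$ in place of $M$. Theorem~\ref{thm:barrier} still holds: the strict signs of $\tr_{\nu^\perp} D^2 f$ say that, near an extremum, $\spt V$ would lie in a strictly mean convex domain and touch its boundary, which \cite[Theorem 1]{White} forbids. We get $\spt V \subset t_0 H \times \R^l$, and the constancy theorem and density bound give $V = [t_0 H \times \R^l]$.
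\end{remark}

\end{document}
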